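\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$\par}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\stat}[1]{\bigskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\bigskip{\bf Proof.} }

\begin{document}
\setlength{\baselineskip}{16pt}

\begin{center}
{\large\bf The Maximal Domain of Analytic Subordination\\
for Freely Markovian Triples}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{1. Introduction}

Subordination entered free probability in [20], as a relation between
the Cauchy transforms of $X$ and $X+Y$ for free selfadjoint $X,Y$.
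Biane [7] lifted it to conditional expectations of resolvents, and
Voiculescu [21] to freeness over an algebra $B$. For a freely Markovian
triple $A,B,C$ in a tracial $W^*$-probability space, Voiculescu [22]
then proved that
\[
E_{A\vee B}(a+c)^{-1}=(a+F(a,c))^{-1},\qquad F(a,c)\in B, \tag{1.1}
\]
when $a\in A$ and $c\in C$ lie in the upper half-plane, and also when
$\|a^{-1}c\|<1$.

Later work removed the trace ([3], [1]) and admitted certain unbounded
variables ([5]), with the spectral parameter still in a half-plane or near
infinity. For $B=\C$, Lehner [16] gave a sufficient condition for the
invertibility of a free sum. Belinschi, Bercovici and Ho [2] showed that
it describes the gaps in the spectrum of a selfadjoint sum, apart from
the zeros of the Cauchy transform.

In this paper we find the full range of (1.1). The function $F$ is
allowed to take values in the Grassmannian of $B$, which is the Riemann
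sphere when $B=\C$. We prove that (1.1) holds {\it whenever $a+c$ is
invertible}, in a $C^*$-algebra without a trace (Theorem 3.2). Given a
trace, it holds for arbitrary affiliated $a,c$ as soon as $(a+c)^{-1}$ is
integrable, and weak integrability is not enough (Theorem 3.4 and
Remark 3.5). Conversely, $a+c$ is invertible if and only if the
subordination equations have a solution for which two completely
positive maps have spectral radius less than 1. This solution is unique
(Theorem 4.2).

For $B=\C$ we go inside the spectrum. If $a,c$ are any two non-scalar
$*$-free operators, then analytic subordination for $(a+c-\lambda)^{-1}$
holds {\it exactly on the complement of the support of the Brown measure
of $a+c$}, and there the resolvent is square integrable (Theorem 5.2).
Supports of Brown measures have been described, or compared with
spectra, for $R$-diagonal, circular and elliptic summands ([13], [6],
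[25], [14]). Recently Collins, Kitagawa, Miyagawa, Yuan and Zhong [10]
proved that support and spectrum agree for polynomials in free
semicircular variables, by showing that harmonicity of the potential
forces invertibility. Our theorem is of the same kind, but assumes
nothing about the distributions of the two summands.

\sect{2. Notation and Preliminaries}

Unless a trace is mentioned, $M$ is a unital $C^*$-algebra, $E$ is a
faithful conditional expectation onto a $C^*$-subalgebra $B\ni1$, and $A,C$
are $B$-free $C^*$-subalgebras which contain $B$ and generate $M$. These
hypotheses pass to matrix algebras, where we keep the same letters for
the entrywise maps. In the {\it tracial case}, $B\subset A,C$ are von
Neumann subalgebras of a tracial $W^*$-probability space $(M,\tau)$, and
$A,C$ are $B$-free for the trace-preserving expectation. The
$C^*$-results then apply to $C^*(A\cup C)$. A freely Markovian triple
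$A_0,B,C_0$ gives the tracial case with $A=A_0\vee B$ and $C=C_0\vee B$.
We write $\Sp$ for the spectrum and $\spr$ for the spectral radius.

Let $\HH\supset M$ be the Hilbert $B$-module with inner product
$\langle u,v\rangle=E(u^*v)$. The algebra $M$ acts faithfully on it by left
multiplication. A {\it reduced word} is a product of elements taken
alternately from $A^\circ=A\cap\ker E$ and $C^\circ=C\cap\ker E$. Let $P_A$
(resp.\ $Q_A$) project onto the closed span of the reduced words whose
last (resp.\ first) letter is in $A^\circ$, and define $P_C,Q_C$ likewise.
The expectation $E$ extends to the projection onto $B$. The following
facts, and those obtained by exchanging $A$ and $C$, are standard
([24], [8]).

(a) $1=E+P_A+P_C=E+Q_A+Q_C$. The projection $P_A$ commutes with $C$, and
$Q_A$ commutes with $B$.

(b) $A^\circ\ker Q_A\subset\ran Q_A$. Hence
$\langle\xi,d\xi'\rangle=\langle\xi,E(d)\xi'\rangle$ for $d\in A$ and
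$\xi,\xi'\in\ker Q_A$.

(c) The projection onto the closure of $A$ restricts to a conditional
expectation $E_A:M\to A$, and $E_AP_A=E_A-E$.

The {\it range} and {\it kernel} of an idempotent $f$ in an algebra $D$
are $fD$ and $(1-f)D$. Idempotents $p,q\in M$ are {\it transversal} if
$M=pM\oplus qM$. There is then a unique idempotent $\Pi=\Pi(p,q)$ with
range $qM$ and kernel $pM$, that is, with
\[
\Pi q=q,\qquad q\Pi=\Pi,\qquad \Pi p=0,\qquad p(1-\Pi)=1-\Pi. \tag{2.1}
\]
The graph of $t\in M$ is the range of
$\left(\begin{smallmatrix}1&0\\t&0\end{smallmatrix}\right)$. The graphs of
$-a$ and $c$ are transversal if and only if $a+c$ is invertible, and then
\[
\Pi=\binom1c(a+c)^{-1}(a\ \ 1). \tag{2.2}
\]

As in [23], we complete $B$ to a Grassmannian. Let ${\rm Gr}(B)$ be the
set of modules $F=eB^2$, where $e\in M_2(B)$ is idempotent, and identify
an element of $B$ with its graph. A map into ${\rm Gr}(B)$ is
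{\it holomorphic} if it is locally given by a holomorphic family of
idempotents. For $a,r\in A$ we write
\[
r=(a+F)^{-1}\qquad\mbox{if}\qquad \binom r{1-ar}A=eA^2. \tag{2.3}
\]
The column in (2.3) is the only vector of $eA^2$ that the row $(a\ \ 1)$
sends to $1$. So $a$ and $F$ determine $r$, and for $F\in B$ we get the
ordinary inverse. If (2.3) holds and $r$ is invertible, then
\[
F=r^{-1}-a\in B. \tag{2.4}
\]
Indeed, $eA^2$ is then the graph of $r^{-1}-a$, and it is invariant under
$E$. For $B=\C$ the module $F$ in (2.3) is a line, and the value
$F=\infty$ corresponds to $r=0$.

In the tracial case, $\widetilde M$ is the algebra of affiliated
operators with the topology of convergence in measure. The algebraic
operations are continuous, and so is inversion of injective elements.
For $a,r\in\widetilde A$, (2.3) will mean that the range projection of the
column lies in $M_2(B)$ and has range $F$. Finally we put
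\[
\hat t=\begin{pmatrix}0&-t^*\\t&0\end{pmatrix},\qquad t\in\widetilde M,
\]
which is skew-adjoint.

\sect{3. Analytic Subordination}

Our starting point is a statement about idempotents, which requires no
analytic continuation. It rests on a commutator with $P_A$, a device
familiar from [15] and from the free Hilbert transforms of [17].

\stat{3.1 \ Proposition}{\it Let $p\in A$ and $q\in C$ be transversal
idempotents and let $\Pi=\Pi(p,q)$. Then $e=E\Pi$ is an idempotent.
Moreover, $E_A\Pi$ is the idempotent with range $eA$ and kernel $pA$, and
$E_C\Pi$ is the idempotent with range $qC$ and kernel $(1-e)C$.}

\pf Since $P_A$ commutes with $q$ and $P_C$ with $p$, (2.1) gives
$(1-\Pi)P_A\Pi=0$ and $\Pi P_C(1-\Pi)=0$. Hence, as operators on $\HH$,
\[
\Pi P_A-P_A\Pi=\Pi P_A(1-\Pi)=-\Pi E(1-\Pi).
\]
Evaluating at $d\in A$, where $P_Ad=d-E(d)$, we get
\[
P_A(\Pi d)=\Pi d-\Pi E(\Pi d). \tag{3.1}
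\]
Put $f=E_A\Pi$. Applying $E_A$ to (3.1) yields $E(fd)=fE(fd)$. For $d=1$
this is $e=fe$, and so $e=e^2$. Applying $E$ to the same identity gives
$E((1-e)fd)=0$ for all $d\in A$, so $ef=f$ by faithfulness. Thus
$f^2=fef=ef=f$ and $fA=eA$. Applying $E_A$ to the last two relations in
(2.1) shows that $(1-f)A=pA$. For the assertion about $C$, exchange $A$
with $C$ and $\Pi$ with $1-\Pi$. \qed

\stat{3.2 \ Theorem}{\it There is a holomorphic map
\[
F:\{(a,c)\in A\times C\mid a+c\mbox{ is invertible}\}\to{\rm Gr}(B)
\]
such that
\[
E_A(a+c)^{-1}=(a+F(a,c))^{-1}.
\]
In particular, $(E_A(a+c)^{-1})^{-1}-a\in B$ whenever the two inverses
exist.}

\pf Take $\Pi$ as in (2.2) and put $F(a,c)=(E\Pi)B^2$. Clearly $E\Pi$ is
holomorphic in $(a,c)$. Let $r=E_A(a+c)^{-1}$. Since
$c(a+c)^{-1}=1-a(a+c)^{-1}$, we have
\[
E_A\Pi=\binom r{1-ar}(a\ \ 1).
\]
Proposition 3.1, applied to $2\times2$ matrices, now gives (2.3). The last
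assertion is (2.4). \qed

\stat{3.3 \ Remarks}On the domains considered in [22], the
invertibility of $E_A(a+c)^{-1}$ and the bound $\|a^{-1}F\|<1$ follow from
positivity alone. So Theorem 3.2 contains Propositions 3.3 and 3.5 and
Theorem 3.6 of that paper.

The Grassmannian cannot be avoided. If $a,c$ are $*$-free Haar unitaries,
the Neumann series shows that $E_A(a+2c)^{-1}=0$, so that $F=\infty$.

Products are covered as well. If $1-ac$ is invertible, apply
Proposition 3.1 to $\binom c1(1-ac)^{-1}(-a\ \ 1)$. It shows that
$E_A(1-ac)^{-1}$, if invertible, equals $(1-aF)^{-1}$ for some $F\in B$.

\stat{3.4 \ Theorem}{\it In the tracial case, let $a\in\widetilde A$ and
$c\in\widetilde C$. Assume that $a+c$ has an inverse in $L^1(M)$. Then
$E_A(a+c)^{-1}=(a+F)^{-1}$ for a unique $F\in{\rm Gr}(B)$.}

\pf Call a pair $(a,r)$ in $\widetilde A$ {\it good} if the range
projection of $z=\binom r{1-ar}$ lies in $M_2(B)$. We use the same term
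over $M_2(A)$ and $M_2(B)$. Since $(a\ \ 1)z=1$, the operator $z^*z$ is
injective, and the range projection $z(z^*z)^{-1}z^*$ depends continuously
on $(a,r)$. Hence a limit in measure of good pairs is good.

Put $T=a+c$, $R=T^{-1}$ and $r=E_AR$. Choose $a_n\in A$ and $c_n\in C$
converging in measure to $a$ and $c$. For $\eta>0$ the pairs
$(\hat a_n,E_A(\eta+\hat a_n+\hat c_n)^{-1})$ are good by Theorem 3.2. The
inverses are bounded by $1/\eta$ and converge in measure, hence in $L^1$.
So $(\hat a,E_A(\eta+\hat T)^{-1})$ is good. As $\eta\to0$ we have
$(\eta+\hat T)^{-1}\to\hat T^{-1}$ in $L^1$, by the spectral theorem and
dominated convergence. So $(\hat a,E_A\hat T^{-1})$ is good. Now
\[
E_A\hat T^{-1}=\begin{pmatrix}0&r\\-r^*&0\end{pmatrix},\qquad
1-\hat aE_A\hat T^{-1}=\begin{pmatrix}1-a^*r^*&0\\0&1-ar\end{pmatrix}.
\]
After a permutation of rows and columns, the matrix formed by these two
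blocks is the direct sum of $\binom r{1-ar}$ and another column. Its range
projection splits accordingly, so $(a,r)$ is good. \qed

\stat{3.5 \ Remark}Integrability is the condition under which $E_AR$ is
defined, and the theorem does not extend to principal values in weak
$L^1$. Let $B=\C$ and let $a,c$ be $*$-free Haar unitaries generating $A,C$.
Then $u=a^*c$ is a Haar unitary $*$-free from $a$, and $R=(1+u)^{-1}a^*$ is
in weak $L^1$. We have
\[
E_A\bigl((T^*T+\eta^2)^{-1}T^*\bigr)
=\tau\Bigl(\frac{1+u^*}{|1+u|^2+\eta^2}\Bigr)a^*\longrightarrow(2a)^{-1},
\]
and the limit is not of the form $(a+F)^{-1}$ with $F\in\C\cup\{\infty\}$.

\sect{4. The Converse}

Let $p\in A$ and $q\in C$ be idempotents. A {\it subordination triple} for
$(p,q)$ consists of an idempotent $e\in B$ and elements
$x\in eA^\circ(1-e)$ and $y\in(1-e)C^\circ e$ such that
\[
(1-e-x)A=pA,\qquad (e+y)C=qC.
\]
Here $x$ and $y$ are determined by $e$, and $Ex=Ey=0$ are the
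subordination equations for $e$. Each equation involves only one of the
algebras $A,C$. We put $w=y-x$ and define completely positive maps on
$B$ by
\[
\Phi(b)=E(x^*bx)+E(y^*by),\qquad \Psi(b)=E(xbx^*)+E(yby^*).
\]
The {\it adjoint triple} $(1-e^*,-x^*,-y^*)$, which belongs to
$(1-p^*,1-q^*)$, has $-w^*$ in place of $w$ and $\Psi$ in place of $\Phi$.

The next lemma is a special case of the Haagerup-type inequalities of
[19]; compare [13] for $B=\C$. We include a proof.

\stat{4.1 \ Lemma}$\spr(w)^2=\max(\spr\Phi,\spr\Psi)$.

\pf The operator $\Lambda=eQ_C+(1-e)Q_A$ on $\HH$ is idempotent. If
$\xi\in\ker\Lambda$, then $e\xi\in\ker Q_C$ and $(1-e)\xi\in\ker Q_A$. By
(b), $y\xi\in\ran Q_C$ and $x\xi\in\ran Q_A$. It follows that
$w\xi\in\ker\Lambda$ and
$\langle w\xi,bw\xi\rangle=\langle\xi,\Phi(b)\xi\rangle$ for $b\in B$.
Therefore
\[
\langle w^n\xi,w^n\xi\rangle=\langle\xi,\Phi^n(1)\xi\rangle,
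\qquad\xi\in\ker\Lambda.
\]
Since $1\in\ker\Lambda$ and $\|\Phi^n\|=\|\Phi^n(1)\|$, we obtain
\[
\|\Phi^n\|\le\|w^n\|^2,\qquad
\|w^n(1-\Lambda)\|^2\le\|\Phi^n\|\,\|1-\Lambda\|^2.
\]
The idempotent $(1-e^*)Q_C+e^*Q_A$ of the adjoint triple vanishes on
$\ran\Lambda^*$. So the same argument gives $\|\Psi^n\|\le\|w^n\|^2$ and
$\|\Lambda w^n\|^2\le\|\Psi^n\|\,\|\Lambda\|^2$. Finally, $w$ is triangular
with respect to $\Lambda$, and the $n$-th powers of its diagonal entries
are $w^n(1-\Lambda)$ and $\Lambda w^n$. \qed

\stat{4.2 \ Theorem}{\it Idempotents $p\in A$ and $q\in C$ are transversal
if and only if they have a subordination triple with $\spr\Phi<1$ and
$\spr\Psi<1$. Such a triple is unique. It is given by
\[
e=E\Pi,\qquad e+x=E_A\Pi,\qquad e+y=E_C\Pi, \tag{4.1}
\]
and $\Pi=e+\sum_{n\ge1}w^n(2e-1)$, with convergence in norm.}

\pf Suppose such a triple exists. By Lemma 4.1, $S=1+w$ is invertible. We
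have $Se=e+y$ and $S(1-e)=1-e-x$, so $p,q$ are transversal and
$\Pi=SeS^{-1}$. Since $2e-1$ anticommutes with $w$,
\[
2\Pi-1=(1+w)(1-w)^{-1}(2e-1),
\]
which is the stated series. As $x^2=y^2=0$, the power $w^n$ is a sum of
two reduced words of length $n$. Also $w(2e-1)=x+y$. This proves (4.1),
and hence uniqueness.

Conversely, let $p,q$ be transversal. By Proposition 3.1, (4.1) defines a
subordination triple. Put
\[
N=\Pi e+(1-\Pi)(1-e),\qquad h=E(N^*N).
\]
From $\Pi(1-e-x)=0$ and $(1-\Pi)(e+y)=0$ we get $Nx=\Pi(1-e)$ and
$Ny=-(1-\Pi)e$. Hence
\[
N=1+Ny-Nx. \tag{4.2}
\]
Note that $Ne=\Pi e$ and $E_A(\Pi e)=e$. So (3.1) gives $Ne\in\ker P_A$, and
$Ned\in\ran P_A$ for every $d\in A^\circ$. Thus $E(d^*(Ne)^*Ne)=0$ for all
$d\in A^\circ$, and by faithfulness $E_A((Ne)^*Ne)=e^*he$. Since $x=ex$, we
conclude that
\[
Nx\in\ran P_A,\qquad\langle Nx,Nx\rangle=E(x^*hx).
\]
In the same way $Ny\in\ran P_C$ and $\langle Ny,Ny\rangle=E(y^*hy)$. The
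three terms of (4.2) are therefore orthogonal, and
\[
h=1+\Phi(h). \tag{4.3}
\]
So $h\ge1$ and $\Phi(h)\le(1-\|h\|^{-1})h$. This gives
$\Phi^n(1)\le(1-\|h\|^{-1})^nh$, whence $\spr\Phi<1$. The same argument for
$\Pi(1-p^*,1-q^*)=1-\Pi^*$, whose triple is the adjoint one, gives
$\spr\Psi<1$. \qed

\bigskip
Applied to the graphs of $-a$ and $c$, the theorem decides in every case
whether $a+c$ is invertible. When the subordination functions are finite
it takes the following form. For $B=\C$ the sufficiency part is the
criterion of [16], based on an identity of Haagerup [12].

\stat{4.3 \ Corollary}{\it For $a\in A$ and $c\in C$ the following are
equivalent.

{\rm(i)} $a+c$ and $g=E(a+c)^{-1}$ are invertible.

{\rm(ii)} There are $\omega,\omega'\in B$ such that $s=a+\omega$,
$s'=c+\omega'$ and $k=\omega+\omega'$ are invertible, the elements
$X=ks^{-1}-1$ and $Y=ks'^{-1}-1$ lie in $\ker E$, and $\spr(XY)<1$.

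In this case $g=k^{-1}$, $E_A(a+c)^{-1}=s^{-1}$, $E_C(a+c)^{-1}=s'^{-1}$, and}
\[
s(a+c)^{-1}=(1-YX)^{-1}(1+Y),\qquad s'(a+c)^{-1}=(1-XY)^{-1}(1+X). \tag{4.4}
\]

\pf Assume (ii). We have $1-XY=ks^{-1}(a+c)s'^{-1}$, and symmetrically for
$1-YX$. This gives (4.4). The expectations are read off from the Neumann
series, which consists of reduced words.

Assume (i), and let $e=E\Pi$ with $\Pi$ as in (2.2). Then $e_{12}=g$. Put
$\omega=e_{22}g^{-1}$ and $\omega'=g^{-1}e_{11}$. The first row of $e^2=e$
shows that $\omega+\omega'=g^{-1}$ and $e=\binom1\omega g(\omega'\ \ 1)$. By
Proposition 3.1 and (2.2), $s$ and $s'$ are invertible and
\[
E_A\Pi=\binom1\omega s^{-1}(a\ \ 1),\qquad
E_C\Pi=\binom1cs'^{-1}(\omega'\ \ 1).
\]
Subtracting $e$, we find $x=\binom1\omega gX(-\omega\ \ 1)$ and
$y=\binom1{-\omega'}gY(\omega'\ \ 1)$. So $EX=EY=0$, and $g(XY)^n$ is the
$(1,2)$ entry of $(-xy)^n=ew^{2n}$. By Theorem 4.2 and Lemma 4.1,
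$\spr(XY)<1$. \qed

\bigskip
For rational functions of free semicircular variables or free Haar
unitaries, Miyagawa [18] proved that square integrability implies
boundedness. Here is an analogue for arbitrary summands.

\stat{4.4 \ Corollary}{\it In the tracial case, assume $\dim B<\infty$. Let
$a\in A$ and $c\in C$, and assume that $T=a+c$ has an inverse $R\in L^2(M)$.
If $E_AR$ and $E_CR$ are bounded, then so is $R$.}

\pf Let $\Pi_\eta$ be the idempotent (2.2) for $\hat a$ and $\hat c+\eta$.
As $\eta\to0$ it converges in $L^2$ to
$\Pi_0=\binom1{\hat c}\hat T^{-1}(\hat a\ \ 1)$. Put $r=E_A\hat T^{-1}$ and
$r'=E_C\hat T^{-1}$. Then
\[
E_A\Pi_0=\binom r{1-\hat ar}(\hat a\ \ 1),\qquad
E_C\Pi_0=\binom1{\hat c}(1-r'\hat c\ \ \ r')
\]
are bounded idempotents. The kernel of the first is the graph of
$-\hat a$, and the range of the second is the graph of $\hat c$. So the
triples of $\Pi_\eta$ converge in $L^2$ to a subordination triple for
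these two graphs. Since $B$ is finite dimensional, $h$, $\Phi$ and $\Psi$
converge in norm. Thus (4.3) and its analogue for $\Psi$ hold in the
limit, and they force $\spr\Phi<1$ and $\spr\Psi<1$. By Theorem 4.2,
$\hat T$ is invertible. \qed

\sect{5. The Complement of the Brown Support}

In this section we are in the tracial case with $B=\C$, and
{\it neither $a\in A$ nor $c\in C$ is a scalar}. For $\lambda\in\C$ and
$\eta>0$ put
\[
T=a+c-\lambda,\qquad H=(T^*T+\eta^2)^{-1},\qquad H'=(TT^*+\eta^2)^{-1},
\]
and $m=m(\lambda,\eta)=\tau(H)=\tau(H')$. The Brown measure $\mu$ of $a+c$
is characterized as follows ([9]). As $\eta\downarrow0$, the functions
$L_\eta(\lambda)=\tau\log(T^*T+\eta^2)$ decrease pointwise to
$L(\lambda)=2\int\log|\lambda-z|\,d\mu(z)$. Differentiation gives
\[
\partial_\lambda L_\eta=-\tau(HT^*),\qquad
\Delta L_\eta=4\eta^2\tau(HH'). \tag{5.1}
\]

Let $d_a(z)$ be the trace of the kernel projection of $a-z$, and define
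$d_c$ likewise. Let $\Sigma$ consist of the sums $z+z'$ with
$d_a(z)+d_c(z')\ge1$. If both $a$ and $c$ have quadratic minimal
polynomials, add to $\Sigma$ half the sum of the four roots. Since
$\sum_zd_a(z)\le1$ and $\max d_a<1$, and the same holds for $c$, the set
$\Sigma$ is finite.

The main point is the following correlation inequality. Its proof uses
the Hermitian reduction (see [4]). Step 3 adapts a way of computing the
Fisher information of a quantum Markov chain modulo changes of gauge
(see [11]).

\stat{5.1 \ Proposition}{\it For each compact
$\Gamma\subset\C\setminus\Sigma$ there are $K,\eta_0>0$ such that}
\[
\tau(H)^2\le K\,\tau(HH')\qquad(\lambda\in\Gamma,\ 0<\eta\le\eta_0).
\]

\pf We work in $M_2(M)$, over $M_2(\C)$, with the normalized trace $\tr$.
We take $\eta\le1$, and $K$ denotes constants depending only on
$a,c,\Gamma$. Write $a_\lambda=a-\lambda$ and
$b=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. For small
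$t\in\C$ let
\[
G=(\eta+tb+\hat T)^{-1},\qquad g=EG,\qquad r=E_AG,\qquad r'=E_CG.
\]
All four have positive invertible real part. Corollary 4.3 applies to
$\hat a_\lambda$ and $\hat c+\eta+tb$. In its notation $s=r^{-1}$,
$s'=r'^{-1}$ and $k=g^{-1}$. The elements $s-\hat a_\lambda$ and $s'-\hat c$
lie in $M_2(\C)$, and
\[
s+s'=k+G^{-1}. \tag{5.2}
\]
Put $\xi=sG$ and $\xi'=s'G$. By (4.4),
\[
\xi\in\ker Q_A,\qquad\xi'\in\ker Q_C,\qquad
\xi'=1+X\xi,\qquad\xi=1+Y\xi'. \tag{5.3}
\]
From now on everything is evaluated at $t=0$, and a dot denotes the
derivative in $t$. We have $G^*G=GG^*={\rm diag}(H,H')$ and $\dot G=-GbG$,
so $\|\dot G\|_2^2=\frac12\tau(HH')$. We must therefore bound
\[
\delta=\|\dot G\|_2/m
\]
from below.

\medskip
{\it Step 1: Identities.} With $J={\rm diag}(1,-1)$ we have $G^*=JGJ$, hence
$s^*=JsJ$. So $s={\rm diag}(u_1,u_2)+(a_\lambda+z)^{\wedge}$ with $u_j>0$ and
$z\in\C$. The diagonal entries of $r$ have traces $u_2\kappa$ and
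$u_1\kappa$, where $\kappa=\tau((u_1u_2+|a_\lambda+z|^2)^{-1})$. Both traces
equal $\eta m$, so $u_1=u_2$. Arguing likewise for $s'$ and using (5.2),
we get
\[
s=u+(a_\lambda+z)^{\wedge},\qquad s'=v+(c+z')^{\wedge},\qquad
k=\nu+(z+z')^{\wedge},
\]
where $u,v>0$ and $\nu=u+v-\eta$. In particular $g$ is $\|g\|$ times a
unitary, and $\eta m={\rm Re}\,g=\nu\|g\|^2$.

We have ${\rm Re}\,G=\eta GG^*$ and ${\rm Re}\,r=urr^*=ur^*r$. It follows
that $E_A(GG^*)=(u/\eta)rr^*$, and that
\[
E(r^*r)=\frac{\eta m}u,\qquad E(\xi\xi^*)=\frac u\eta,\qquad
\alpha:=E(X^*X)=\frac\nu u-1. \tag{5.4}
\]
The same formulas hold for $r',\xi'$ and $\beta:=E(Y^*Y)$, with $v$ in
place of $u$. All these expectations are scalars, and
\[
1-\alpha\beta=\frac{\eta\nu}{uv}>0. \tag{5.5}
\]

{\it Step 2: A priori bounds.} We claim that
\[
\|g\|\le K,\qquad\|s\|\,\|r\|_2\le K,\qquad\|s'\|\,\|r'\|_2\le K. \tag{5.6}
\]
The matrix $\omega=s-\hat a_\lambda$ is a multiple of a unitary. If
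$\|\omega\|\ge2\|a_\lambda\|$, then $\|s\|\,\|r\|\le3$. Otherwise $\|s\|\le K$.
In both cases
\[
\|s\|\,\|r\|_2\le K(1+\|r\|_2),\qquad\|s\|\,\|g\|\le K(1+\|g\|),
\]
and the same holds for $s',r'$. Since $Xs=k-s$, we have
$\sqrt\alpha\,\|s\|\ge\|a-\tau(a)\|_2>0$. By (5.5), $\beta\le K\|s\|^2$, and
similarly $\alpha\le K\|s'\|^2$. Hence
\[
\|r\|_2^2=\|g\|^2(1+\alpha)\le K(1+\|g\|)^2,
\]
and likewise for $r'$. So it suffices to bound $\|g\|$.

Suppose that $\|g\|\to\infty$ along a sequence of pairs $(\lambda,\eta)$
with $\lambda\to\lambda_0\in\Gamma$. Then $\eta\to0$ and $k\to0$, so $u$, $v$
and $z+z'$ tend to 0. By the bounds just obtained, $s,s',\alpha,\beta$ stay
bounded. Passing to a subsequence, we may assume that $z\to z_0$,
$\alpha\to\alpha_0$, $\beta\to\beta_0$, and that $1+X$ converges weakly in
$L^2$ to some $V$. Since $(1+X)s=k\to0$, we have $V=Vf$, where $f$ is the
kernel projection of $(a-\lambda_0+z_0)^{\wedge}$. Therefore
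\[
1=|\tr V|^2\le\|V\|_2^2\,\tr f\le(1+\alpha_0)\,d_a(\lambda_0-z_0).
\]
Similarly $1\le(1+\beta_0)d_c(z_0)$. As $\alpha_0\beta_0\le1$, this gives
$d_a(\lambda_0-z_0)+d_c(z_0)\ge1$. So $\lambda_0\in\Sigma$, a contradiction.

\medskip
{\it Step 3: Orthogonal decomposition of $\dot G$.} By (b), if
$d,d'\in M_2(A)$ and $\phi,\phi'\in M_2(M)\cap\ker Q_A$, then
\[
\tr((d'\phi')^*d\phi)=\tr\bigl(E(d'^*d)\,E(\phi\phi'^*)\bigr). \tag{5.7}
\]
Put $\gamma=(\eta/u)E(\dot\xi\xi^*)$ and $\zeta=\dot\xi-\gamma\xi$. Then
$\zeta\in\ker Q_A$ and $E(\zeta\xi^*)=0$. Define $\gamma',\zeta'$ in the same
way from $\xi'$, and put $\rho=\dot r+r\gamma$ and $\rho'=\dot r'+r'\gamma'$.
Differentiating $G=r\xi=r'\xi'$ gives
$\dot G=\rho\xi+r\zeta=\rho'\xi'+r'\zeta'$. By (5.4) and (5.7),
\[
\|\dot G\|_2^2=\frac u\eta\|\rho\|_2^2+\frac{\eta m}u\|\zeta\|_2^2
=\frac v\eta\|\rho'\|_2^2+\frac{\eta m}v\|\zeta'\|_2^2. \tag{5.8}
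\]
In particular $\|\rho\|_2\le\|r\|_2\sqrt m\,\delta$. Since $\eta\sqrt m\le1$,
(5.6) gives
\[
\eta\|s\|\,\|\rho\|_2\le K\delta,\qquad\mbox{and likewise}\qquad
\eta\|s'\|\,\|\rho'\|_2\le K\delta. \tag{5.9}
\]

Let $Z=\dot X+X\gamma-\gamma'X$ and $Z'=\dot Y+Y\gamma'-\gamma Y$. These are
centered elements of $M_2(A)$ and $M_2(C)$. Differentiating (5.3), we find
\[
\zeta'=-\gamma'+Z\xi+X\zeta,\qquad\zeta=-\gamma+Z'\xi'+Y\zeta'.
\]
In each sum the three terms are orthogonal, by (5.7). Hence
$\|\zeta'\|_2^2\ge(u/\eta)\|Z\|_2^2+\alpha\|\zeta\|_2^2$ and
$\|\zeta\|_2^2\ge\beta\|\zeta'\|_2^2$. With (5.5) and (5.8) this gives
\[
\|\dot G\|_2^2\ge\frac{\eta m}v\cdot\frac{uv}{\eta\nu}\cdot
\frac u\eta\,\|Z\|_2^2=\frac{u^2}{\eta^2}\,\|gZ\|_2^2.
\]
In other words $\|gZ\|_2\le\|r\|_2^2\,\delta$. By (5.6) and symmetry,
\[
\|sgZs\|_2\le K\delta,\qquad\|s'gZ's'\|_2\le K\delta. \tag{5.10}
\]

{\it Step 4: A common quadratic expression.} Put
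$\theta=E\rho=\dot g+g\gamma$ and $\theta'=E\rho'=\dot g+g\gamma'$.
Differentiating $gX=r-g$ gives $gZ=\rho-\theta-\theta'X$. Also
$s\rho=\gamma-\dot sr$ and $Xs=k-s$. So $sgZs=\RR(s)$, and likewise
$s'gZ's'=\RR'(s')$, where for $S\in M_2(M)$
\begin{align*}
\RR(S)&=\gamma S-\dot s-S\theta S-S\theta'(k-S),\\
\RR'(S)&=\gamma'S-\dot s'-S\theta'S-S\theta(k-S).
\end{align*}
All the coefficients lie in $M_2(\C)$. By (5.2), $\dot s+\dot s'=\dot k+b$,
and so for every $S$
\[
\RR(S)+\RR'(k-S)=-k\dot gk-\dot s-\dot s'=-b.
\]
Let $S_0=k-s'=\omega-\eta-\hat c$. Then (5.10) says that
\[
\|\RR(\omega+\hat a_\lambda)\|_2\le K\delta,\qquad
\|\RR(S_0)+b\|_2\le K\delta.
\]
Next we remove the $\eta$ from $S_0$. We have
\[
\RR(S_0+\eta)-\RR(S_0)=\eta\bigl(\gamma+k\theta'-s'\theta'-\theta's'
-S_0\theta-\theta S_0\bigr)+\eta^2(\theta'-\theta).
\]
From $s\rho=\gamma-\dot sr$ and $s'\rho'=\gamma'-\dot s'r'$ we get
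$\gamma+k\theta'=E(s\rho+s'\rho')+bg$. Since $a$ and $c$ are not scalars,
$\|s\|$ and $\|s'\|$ are at least $1/K$, and
$\|S_0\|=\|s-G^{-1}\|\le K\|s\|$. By (5.6) and (5.9), the difference above
has $L^2$-norm at most $K(\delta+\eta)$. Thus
\[
\|\RR(\omega+\hat a_\lambda)\|_2+\|\RR(\omega-\hat c)+b\|_2\le K(\delta+\eta).
\]

{\it Step 5: Conclusion.} For $d\in M$, the $(2,1)$ entry of
$\RR(\omega+\hat d)$ is $\pi(d)$, where $\pi$ is a complex polynomial of
degree at most 2 which does not depend on $d$. Hence
\[
\|\pi(a-\lambda)\|_2+\|\pi(-c)+1\|_2\le K(\delta+\eta). \tag{5.11}
\]
We claim that the left side has a positive lower bound, as $\lambda$
ranges over $\Gamma$ and $\pi$ over all such polynomials. If not, take a
sequence along which it tends to 0, normalize the polynomials if their
coefficients are unbounded, and pass to a limit. We obtain
$\lambda\in\Gamma$ and $\pi\ne0$ such that $\pi(a-\lambda)=0$ and $\pi(-c)$ is
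a scalar. Then $a-\lambda$ and $-c$ have quadratic minimal polynomials
with the same sum of roots. This means $\lambda\in\Sigma$, a contradiction.
So (5.11) gives $\delta\ge1/K$ for small $\eta$. \qed

\stat{5.2 \ Theorem}{\it Let $a,c$ be non-scalar $*$-free elements of a
tracial $W^*$-probability space, and let $\mu$ be the Brown measure of
$a+c$. For an open set $U\subset\C$ the following are equivalent.

{\rm(i)} $\mu(U)=0$.

{\rm(ii)} $R(\lambda)=(a+c-\lambda)^{-1}$ exists in $L^2(M)$ for every
$\lambda\in U$, and $\|R(\lambda)\|_2$ is locally bounded on $U$.

{\rm(iii)} $R$ is a holomorphic map from $U$ to $L^1(M)$.

\noindent Moreover, there are holomorphic maps
$\omega_1,\omega_2:\C\setminus\supp\mu\to\C\cup\{\infty\}$ such that}
\[
E_AR(\lambda)=(a-\omega_1(\lambda))^{-1},\qquad
E_CR(\lambda)=(c-\omega_2(\lambda))^{-1}.
\]

\bigskip
The implication (ii)\,$\Rightarrow$\,(i) holds for every operator, by [25].
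The new point is (i)\,$\Rightarrow$\,(ii). Its proof is a version of the
Keller--Osserman argument, which bounds the nonnegative solutions of
$\Delta f\ge f^2$.

\pf (i)\,$\Rightarrow$\,(ii). The function $L$ is harmonic on $U$. So
$W_\eta=L_\eta-L$ is smooth on $U$, with
$\Delta W_\eta=4\eta^2\tau(HH')\ge0$. Since $m$ decreases in $\eta$,
\[
W_\eta(\lambda)=\int_0^\eta2t\,m(\lambda,t)\,dt\ge\eta^2m(\lambda,\eta).
\tag{5.12}
\]
Fix $0\le\psi\in C_c^\infty(U\setminus\Sigma)$ and put
$I(\eta)^2=\int\psi^4m(\cdot,\eta)^2$, the integral being with respect to
area. Note that $|\Delta(\psi^4)|\le K\psi^2$. By Proposition 5.1,
integration by parts and the Cauchy--Schwarz inequality, there is $K_1$
such that for $\eta\le\eta_0$
\[
\eta^2I(\eta)^2\le K\!\int\psi^4\Delta W_\eta\le K\!\int\psi^2W_\eta
\le K_1\!\int_0^\eta t\,I(t)\,dt. \tag{5.13}
\]
Since $W_\eta\le W_{\eta_0}$, the first two inequalities show that
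$\eta I(\eta)$ is bounded. If $I(\eta)\le D\eta^{-\sigma}$ on $(0,\eta_0]$
with $\sigma\le1$, then (5.13) improves this to
$I(\eta)\le\sqrt{K_1D}\,\eta^{-\sigma/2}$. Iterating, we get $I\le K_1$. By
(5.13) again, $\int\psi^2W_\eta\le K\eta^2$.

Thus, as $\eta\to0$, the nonnegative subharmonic functions $W_\eta/\eta^2$
are bounded in $L^1_{\rm loc}(U\setminus\Sigma)$. By the mean value
inequality they are locally uniformly bounded on $U\setminus\Sigma$. As
$\Sigma$ is finite, the maximum principle extends the bound to $U$. Now
(5.12) shows that $\sup_\eta m(\lambda,\eta)$ is locally bounded on $U$,
which is (ii).

(ii)\,$\Rightarrow$\,(iii). We have
$R(\lambda)-R(\lambda')=(\lambda-\lambda')R(\lambda)R(\lambda')$. So $R$ is
continuous in $L^1$, and hence weakly continuous in $L^2$. The same
identity then shows that $\tau(dR(\lambda))$ is complex differentiable for
each $d\in M$.

(iii)\,$\Rightarrow$\,(i). As $\eta\to0$ we have $\tau(HT^*)\to\tau(R)$, and
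$|\tau(HT^*)|\le\|R\|_1$. By (5.1), $\partial_\lambda L=-\tau(R)$ on $U$ in the
sense of distributions. The right side is holomorphic, so $\Delta L=0$
on $U$.

Finally, let $U=\C\setminus\supp\mu$ and $r(\lambda)=E_AR(\lambda)$. By
Theorem 3.4, $r(\lambda)=(a+F(\lambda))^{-1}$ for a line
$F(\lambda)\subset\C^2$. For each $d\in A$, this line contains the vector
$\bigl(\tau(rd),\tau((1-ar)d)\bigr)$, which is holomorphic in $\lambda$. Near
any given point the vector is nonzero for a suitable $d$. So
$\omega_1=-F$ is holomorphic. The map $\omega_2$ is obtained in the same
way. \qed

\stat{5.3 \ Corollary}{\it Under the same hypotheses,
\[
\Sp(a+c)=\supp\mu\ \cup\ \{\lambda\notin\supp\mu\mid
\omega_1(\lambda)\in\Sp a\ \mbox{ or }\ \omega_2(\lambda)\in\Sp c\}.
\]
In particular, $\Sp(a+c)=\supp\mu$ if every square integrable resolvent
of $a$ and of $c$ is bounded.}

\pf We always have $\supp\mu\subset\Sp(a+c)$. Outside $\supp\mu$, the
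operator $R(\lambda)$ is in $L^2$. By Corollary 4.4 it is bounded exactly
when $(a-\omega_1(\lambda))^{-1}$ and $(c-\omega_2(\lambda))^{-1}$ are. These two
operators lie in $L^2$, which gives the last assertion. \qed

\stat{5.4 \ Remark}The hypothesis that $a$ and $c$ are not scalars is
needed in Theorem 5.2. Let $c=0$, and let $a$ be the direct sum of the
nilpotent Jordan blocks of all sizes $n$, with weights proportional to
$n^{-2}$. Then $\mu=\delta_0$, but
$\|R(\lambda)\|_1\ge{\rm const}\sum n^{-3}|\lambda|^{-n}=\infty$ for
$0<|\lambda|<1$. The same operator, with $A=B=C$, shows that
(i)\,$\Rightarrow$\,(iii) fails for general $B$. We leave open which
nondegeneracy assumption restores this implication when
$1<\dim B<\infty$.

\sect{References}
\begin{description}
\item{[1]} S.T.Belinschi and H.Bercovici, Upgrading subordination
properties in free probability, arXiv:2209.12710.
\item{[2]} S.T.Belinschi, H.Bercovici and C.-W.Ho, On the support of free
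convolutions, arXiv:2408.06573.
\item{[3]} S.T.Belinschi, T.Mai and R.Speicher, Analytic subordination
theory of operator-valued free additive convolution and the solution of
a general random matrix problem, {\it J. Reine Angew. Math.} {\bf732}
(2017), 21--53.
\item{[4]} S.T.Belinschi, P.\'Sniady and R.Speicher, Eigenvalues of
non-Hermitian random matrices and Brown measure of non-normal operators:
Hermitian reduction and linearization method, {\it Linear Algebra Appl.}
{\bf537} (2018), 48--83.
\item{[5]} S.T.Belinschi, Z.Yin and P.Zhong, The Brown measure of a sum of
two free random variables, one of which is triangular elliptic,
{\it Adv. Math.} {\bf441} (2024), 109562.
\item{[6]} H.Bercovici and P.Zhong, The Brown measure of a sum of two free
nonselfadjoint random variables, one of which is $R$-diagonal,
arXiv:2209.12379.
\item{[7]} P.Biane, Processes with free increments, {\it Math. Z.}
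{\bf227} (1998), 143--174.
\item{[8]} E.Blanchard and K.Dykema, Embeddings of reduced free products
of operator algebras, {\it Pacific J. Math.} {\bf199} (2001), 1--19.
\item{[9]} L.G.Brown, Lidskii's theorem in the type II case, in
{\it Geometric Methods in Operator Algebras (Kyoto, 1983)}, Pitman Res.
Notes Math. vol.~123, 1986, 1--35.
\item{[10]} B.Collins, Y.Kitagawa, A.Miyagawa, W.Yuan and P.Zhong, Brown
measures and spectral convergence for arbitrary GUE polynomials,
arXiv:2611.12785.
\item{[11]} M.Gu\c t\u a and J.Kiukas, Equivalence classes and local
asymptotic normality in system identification for quantum Markov chains,
{\it Commun. Math. Phys.} {\bf335} (2015), 1397--1428.
\item{[12]} U.Haagerup, On Voiculescu's $R$- and $S$-transforms for free
non-commuting random variables, {\it Fields Inst. Commun.} {\bf12}
(1997), 127--148.
\item{[13]} U.Haagerup and F.Larsen, Brown's spectral distribution measure
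for $R$-diagonal elements in finite von Neumann algebras,
{\it J. Funct. Anal.} {\bf176} (2000), 331--367.
\item{[14]} B.C.Hall and C.-W.Ho, Spectral results for free random
variables, arXiv:2510.03382.
\item{[15]} P.Julg and A.Valette, $K$-theoretic amenability for
$SL_2({\mathbb Q}_p)$, and the action on the associated tree,
{\it J. Funct. Anal.} {\bf58} (1984), 194--215.
\item{[16]} F.Lehner, On the computation of spectra in free probability,
{\it J. Funct. Anal.} {\bf183} (2001), 451--471.
\item{[17]} T.Mei and \'E.Ricard, Free Hilbert transforms,
{\it Duke Math. J.} {\bf166} (2017), 2153--2182.
\item{[18]} A.Miyagawa, The spectra of polynomials in free (semi)circular
operators, arXiv:2603.19528.
\item{[19]} \'E.Ricard and Q.Xu, Khintchine type inequalities for reduced
free products and applications, {\it J. Reine Angew. Math.} {\bf599}
(2006), 27--59.
\item{[20]} D.Voiculescu, The analogues of entropy and of Fisher's
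information measure in free probability theory, I,
{\it Commun. Math. Phys.} {\bf155} (1993), 71--92.
\item{[21]} D.Voiculescu, The coalgebra of the free difference quotient
and free probability, {\it Internat. Math. Res. Notices} No.~2 (2000),
79--106.
\item{[22]} D.Voiculescu, Analytic subordination consequences of free
Markovianity, arXiv:math/0109211.
\item{[23]} D.Voiculescu, Free analysis questions II: the Grassmannian
completion and the series expansions at the origin,
{\it J. Reine Angew. Math.} {\bf645} (2010), 155--236.
\item{[24]} D.Voiculescu, K.Dykema and A.Nica, {\it Free Random
Variables}, CRM Monograph Series vol.~1, American Math. Society, 1992.
\item{[25]} P.Zhong, Brown measure of the sum of an elliptic operator and
a free random variable in a finite von Neumann algebra,
{\it Amer. J. Math.} (2026).
\end{description}

\end{document}
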